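\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=3.2cm,paper=a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{xmp}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Ar}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathsf E}
\newcommand{\BR}{\mathbf{BRP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}

\title{The space of branched rough paths at critical H\"older exponents}
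\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $\gamma\in\,]0,1[$ a Banach space of H\"older functions acts continuously, freely and transitively on the space of branched $\gamma$-rough paths, and that the two spaces are homeomorphic. This removes the hypothesis $\gamma^{-1}\notin\N$ from a theorem of Tapia and Zambotti, and we show which further properties of their action must be lost when $\gamma^{-1}$ is an integer. We also prove that the Lyons--Victoir theorem on lifts of H\"older paths holds for every $\gamma\neq1/2$. The proofs use flat connections on the disc to identify the space of $1/N$-rough paths with a quadric, a retraction onto this quadric, and Toru\'nczyk's theorems on absolute retracts.
\end{abstract}

\maketitle

\section{Introduction}

A rough path, in the sense of Lyons \cite{Lyons}, is a H\"older path together with finitely many functions which stand in for its iterated integrals. These functions are tied by non-linear relations. It is therefore not obvious that they exist, nor what the set of all rough paths looks like. Lyons and Victoir \cite{LV} answered the first question and Tapia and Zambotti \cite{TZ} the second, in both cases for H\"older exponents whose inverse is not an integer. This paper is about the excluded exponents $1/2,1/3,1/4,\dotsc$, which we call \emph{critical}.

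Let $\T$ be the set of non-planar rooted trees with nodes labelled by $\{1,\dotsc,d\}$. We write $|\tau|$ for the number of nodes of $\tau$, $\T_n$ for the set of trees with $|\tau|\le n$, and $\bullet_i$ for the tree with a single node labelled $i$. A \emph{subtree} is a connected subgraph, with the induced labels and root, and $\sigma$ \emph{contains} $\tau$ if some subtree of $\sigma$ is isomorphic to $\tau$. The characters of the Butcher--Connes--Kreimer Hopf algebra over $\T$ form a group under the convolution product $\star$.

\begin{dfn}[Gubinelli \cite{Gub}]
Let $\gamma\in\,]0,1[$. A branched $\gamma$-rough path is a family of characters $(X_{st})_{s,t\in[0,1]}$ such that $X_{su}\star X_{ut}=X_{st}$ and $|\langle X_{st},\tau\rangle|\lesssim|t-s|^{\gamma|\tau|}$ for each $\tau\in\T$.
\end{dfn}

With $N\coloneqq\lfloor\gamma^{-1}\rfloor$, the set $\BR^\gamma$ of such families carries the usual distance
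\[
\sum_{\tau\in\T_N}\sup_{s\ne t}\frac{|\langle X_{st}-X'_{st},\tau\rangle|}{|t-s|^{\gamma|\tau|}}.
\]
Let $\C^\gamma$ be the Banach space of families $(g^\tau)_{\tau\in\T_N}$ of real functions on $[0,1]$ such that $g^\tau_0=0$ and $g^\tau$ is $\gamma|\tau|$-H\"older. Here $1$-H\"older means Lipschitz. For $\tau\in\T_N$, consider the following property of a map $(g,X)\mapsto gX$ from $\C^\gamma\times\BR^\gamma$ to $\BR^\gamma$.

\begin{itemize}
\item[$(P_\tau)$] If $g^\tau$ is the only non-zero component of $g$, then
\[
\langle(gX)_{st},\tau\rangle=\langle X_{st},\tau\rangle+g^\tau_t-g^\tau_s,
\]
and $\langle gX,\sigma\rangle=\langle X,\sigma\rangle$ for every tree $\sigma$ which does not contain $\tau$.
\end{itemize}

The main theorem of \cite{TZ} gives, for $\gamma^{-1}\notin\N$, a free transitive action of $\C^\gamma$ on $\BR^\gamma$ satisfying $(P_\tau)$ for all $\tau\in\T_N$. Continuous versions were obtained by Bailleul and Hoshino \cite{BH} with paraproducts, and by Broux and Zambotti \cite{BZ}, for general Hopf algebras, with a sewing lemma for exponents at most $1$. At the exponent $1$ this sewing lemma loses a logarithm, and the loss is shown in \cite{BZ} to be unavoidable. To our knowledge, no parametrisation of $\BR^\gamma$ was known at any critical exponent. Our main result covers the whole range.

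\begin{thm}\label{thm:main}
For every $\gamma\in\,]0,1[$ and $d\ge1$ there is a continuous action of $\C^\gamma$ on $\BR^\gamma$ with the following properties.
\begin{enumerate}
\item For each $X$, the map $g\mapsto gX$ is a homeomorphism from $\C^\gamma$ onto $\BR^\gamma$. In particular the action is free and transitive.
\item If $\gamma^{-1}\notin\N$ or $(d,\gamma)=(1,1/2)$, then $(P_\tau)$ holds for all $\tau\in\T_N$. In the remaining cases it holds for all $\tau$ with $|\tau|=N$.
\end{enumerate}
\end{thm}

The non-critical case of this statement is the known one, and we get a new proof of it along the way. In the critical case the action is not explicit, and point (2) is weaker than in \cite{TZ}. The next theorem shows that (2) cannot be improved for $d\geq2$, and that no quantitative version of (1) is possible.

\begin{thm}\label{thm:sharp}
Let $\gamma=1/N$ with $N\ge2$ and $(d,N)\ne(1,2)$.
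\begin{enumerate}
\item There is $\tau\in\T_{N-1}$ such that no map $(g,X)\mapsto gX$, continuous or not, satisfies $(P_\tau)$. If $d\ge2$, this is true of every $\tau\in\T_{N-1}$.
\item No continuous action of $\C^\gamma$ satisfies $\langle(gX)_{st},\bullet_i\rangle=\langle X_{st},\bullet_i\rangle+g^{\bullet_i}_t-g^{\bullet_i}_s$ for all $g$, $X$ and $i$.
\item No bounded neighbourhood of the constant rough path in $\BR^\gamma$ is uniformly homeomorphic to a convex subset of a normed space.
\end{enumerate}
\end{thm}

We turn to existence. For $d\ge2$, some $1/2$-H\"older paths have no lift of the same regularity. This goes back to lacunary series considered by Young \cite{Young}; see also Yang \cite{Yang}. The non-integrality hypothesis in the Lyons--Victoir theorem is accordingly described as indispensable, see e.g.\ \cite{Che}. For lifts of paths, however, $1/2$ turns out to be the only exception.

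\begin{thm}\label{thm:LV}
Let $\gamma\in\,]0,1[$.
\begin{enumerate}
\item If $\gamma\ne1/2$, every $\gamma$-H\"older path in $\R^d$ lifts to a branched $\gamma$-rough path, and to a weakly geometric $\gamma$-rough path. The lift can be chosen to be a continuous polynomial function of the path.
\item Let $\gamma=1/N$, $d\ge2$ and $1\le k<N$. Every branched $\gamma$-rough path truncated at level $k$ extends to an element of $\BR^\gamma$ if and only if $2k<N$.
\end{enumerate}
\end{thm}

Thus every $1/3$-H\"older path is the first level of a $1/3$-rough path, although a badly chosen second level may admit no third level. A continuous path of finite $p$-variation is a time change of a $1/p$-H\"older path \cite[Chapter 5]{FV}, so it lifts to a $p$-rough path for every $p\ne2$.

\subsection{Outline of the approach}
We work with paths in an arbitrary graded nilpotent Lie group, and we view a rough path as the boundary value of a flat connection on the unit disc. Requiring the connection to be co-closed leaves one free H\"older function $h^k$ at each level $k<\gamma^{-1}$. When $\gamma=1/N$, an integration by parts removes all terms of degree three or more in $h$ from the equation at level $N$. The space of rough paths becomes the quadric of pairs $(h,R)$ such that
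\begin{equation}\label{eq:intro}
R_{st}-R_{su}-R_{ut}=\frac12\sum_{k=1}^{N-1}[h^k_u-h^k_s,\,h^{N-k}_t-h^{N-k}_u],\qquad|R_{st}|\lesssim|t-s|.
\end{equation}
If $N\ge3$ and only $h^1$ is non-zero, the right-hand side vanishes, and this gives Theorem \ref{thm:LV}(1). The use of a co-closed gauge to write a quadratic term as a divergence is borrowed from the theory of harmonic maps \cite{Hel}.

We then prove that the quadric is a retract of a Banach space. An error in \eqref{eq:intro} is cancelled by adding to $h$ small loops at finer scales, in the spirit of Nash \cite{Nash}. The difficulty is to choose the loops continuously, since by Theorem \ref{thm:sharp}(3) no uniform rule should be expected. Once the retraction is built, theorems of Toru\'nczyk \cite{Tor74,Tor81} provide the homeomorphism.

\medskip\noindent\textbf{Outline.} Section \ref{sec:prelim} fixes the setting. Section \ref{sec:constr} derives the normal form \eqref{eq:intro}, and Section \ref{sec:appl} applies it to the extension problem. The retraction is constructed in Section \ref{sec:retr}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:action}.

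\section{Preliminaries}\label{sec:prelim}

Throughout, $N=\lfloor\gamma^{-1}\rfloor$ and $N'$ is the largest integer with $N'\gamma<1$. So $N'=N-1$ if $\gamma$ is critical, and $N'=N$ otherwise.

Let $W$ be a finite-dimensional normed space and $0<\alpha\le1$. We write $C^\alpha_0(W)$ for the space of $\alpha$-H\"older functions $f\colon[0,1]\to W$ with $f_0=0$. We write $C_2^\alpha(W)$ for the space of functions $F\colon[0,1]^2\to W$ with $|F_{st}|\le C|t-s|^\alpha$, normed by the best constant. We set
\[
\delta f_{st}=f_t-f_s,\qquad\delta F_{sut}=F_{st}-F_{su}-F_{ut}.
\]
An element $F\in C^\alpha_2(W)$ satisfies $\delta F=0$ if and only if $F=\delta f$ for some $f\in C_0^\alpha(W)$. A map between normed spaces is \emph{polynomial} if it is a finite sum of bounded multilinear maps evaluated on the diagonal. Such a map is Lipschitz on bounded sets.

\subsection{Rough paths in a graded Lie algebra}
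Let $\g=W_1\oplus\dots\oplus W_N$ be a finite-dimensional real Lie algebra with $[W_i,W_j]\subset W_{i+j}$, where $W_k=0$ for $k>N$. We write $v^k$ for the component of $v$ in $W_k$, and $\g_{\le k}$ for the quotient of $\g$ by $W_{k+1}\oplus\dots\oplus W_N$. The group $G=\exp\g$ is realised in the enveloping algebra of $\g$ truncated above degree $N$. Constants $C$ depend only on $\gamma$ and $\g$.

We denote by $\RP^\gamma(\g)$ the set of maps $X\colon[0,1]^2\to G$ which satisfy $X_{su}X_{ut}=X_{st}$ and whose logarithm $L=\log X$ has components $L^k\in C_2^{k\gamma}(W_k)$. By the Baker--Campbell--Hausdorff formula, the multiplicative condition reads
\begin{equation}\label{eq:chen}
\delta L^k_{sut}=c^k\big(L^{<k}_{su},L^{<k}_{ut}\big),\qquad k=1,\dotsc,N,
\end{equation}
for certain polynomials $c^k$. We give $\RP^\gamma(\g)$ the distance induced by $\bigoplus_kC_2^{k\gamma}(W_k)$. When $\g$ is the free step-$N$ nilpotent Lie algebra over $\R^d$, this is the space of weakly geometric rough paths.

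\subsection{The branched case}
Here $\g$ is the Lie algebra of truncated infinitesimal characters of the Butcher--Connes--Kreimer Hopf algebra, see \cite[Section 2]{TZ}. An element $v$ is determined by the numbers $v_\tau=\langle v,\tau\rangle$, $\tau\in\T_N$, and we write $(\tau^*)$ for the corresponding basis. The bracket is $v\star w-w\star v$, where
\begin{equation}\label{eq:cut}
\langle v\star w,\sigma\rangle=\sum_{e}v_{\sigma'_e}\,w_{\sigma''_e}.
\end{equation}
The sum is over the edges of $\sigma$, and removing $e$ splits $\sigma$ into $\sigma'_e$ and the part $\sigma''_e$ containing the root.

The difference $\langle\exp v,\sigma\rangle-v_\sigma$ is a polynomial in the numbers $v_{\sigma'}$, for $\sigma'$ a proper subtree of $\sigma$, and it is homogeneous of degree $|\sigma|$ for the grading. Moreover a branched rough path truncated at level $N$ has a unique extension to all trees, and its value on a tree is determined by its values on the subtrees which belong to $\T_N$ \cite[Theorem 7.3]{Gub}. Hence $\BR^\gamma=\RP^\gamma(\g)$, and the two distances have the same bounded sets and are equivalent on them. Also $\C^\gamma=\bigoplus_kC_0^{k\gamma}(W_k)$.

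\begin{xmp}\label{x:A}
Let $N\ge2$ and $(d,N)\ne(1,2)$. Let $\mu=\bullet_d$. Let $\tau$ and $\sigma$ consist of a root labelled $1$ joined to $N-2$, respectively $N-1$, leaves labelled $d$. Then $\mu\ne\tau$, and \eqref{eq:cut} gives
\[
[v,w]_\sigma=(N-1)(v_\mu w_\tau-v_\tau w_\mu).
\]
\end{xmp}

\begin{xmp}\label{x:B}
Let $d\ge2$, and let $\tau\in\T_{N-1}$ have root label $i$. Let $\mu$ be a tree with $N-|\tau|$ nodes, all labelled $j\ne i$. Let $\sigma$ be obtained by grafting $\mu$ onto the root of $\tau$. No tree $\sigma''_e$ equals $\mu$, because of the root label. Hence $[\mu^*,\tau^*]_\sigma\ge1$.
\end{xmp}

\subsection{Estimates on the disc}
Let $\D$ be the open unit disc and $\varrho(z)=1-|z|^2$. The Hodge star acts on $1$-forms by $*dx=dy$ and $*dy=-dx$, so that $d{*}d\varphi$ is the Laplacian of $\varphi$ times $dx\wedge dy$. For $h\in C_0^\alpha(W)$, let $\hat h$ be the harmonic function on $\D$ with boundary values $\hat h(e^{\pm i\pi t})=h_t$, $t\in[0,1]$.

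\begin{lmm}\label{l:poisson}
Let $0<\alpha<1$. Then $|d\hat h|\le C_\alpha\|h\|\varrho^{\alpha-1}$ for $h\in C_0^\alpha(W)$. If $F$ is a smooth $2$-form on $\D$ with $|F|\le\varrho^{\alpha-2}$, there is a unique $\varphi\in C(\overline\D)\cap C^\infty(\D)$ which vanishes on $\partial\D$ and solves $d{*}d\varphi=F$. It satisfies
\[
|\varphi|\le C_\alpha\varrho^\alpha,\qquad|d\varphi|\le C_\alpha\varrho^{\alpha-1}.
\]
\end{lmm}

\begin{proof}
The first bound is the classical estimate of Hardy and Littlewood, obtained by differentiating the Poisson integral. The existence, uniqueness and size of $\varphi$ are given by \cite[Theorem 4.9]{GT}. The relevant barrier is $\varrho^\alpha$, whose Laplacian is $-4\alpha(1-\alpha|z|^2)\varrho^{\alpha-2}$. The bound on $d\varphi(z)$ follows from the interior gradient estimate \cite[Theorem 3.9]{GT} on the ball with centre $z$ and radius $\varrho(z)/4$.
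\end{proof}

For $\g$-valued $1$-forms we use the usual product, $[(a\otimes v)\wedge(a'\otimes v')]=(a\wedge a')\otimes[v,v']$, which is symmetric. A $1$-form $\omega$ is \emph{flat} if $d\omega+\frac12[\omega\wedge\omega]=0$.

\begin{lmm}\label{l:hol}
Let $\omega$ be a smooth flat $\g$-valued $1$-form on $\D$ such that the norms $\|\omega^k\|\coloneqq\sup\varrho^{1-k\gamma}|\omega^k|$ are finite. Let $U\colon\D\to G$ solve $dU=U\omega$ with $U(0)=1$. Then the radial limits $U_t$ of $U$ at $e^{i\pi t}$ exist, and $X_{st}=U_s^{-1}U_t$ belongs to $\RP^\gamma(\g)$. Moreover there are curves $c_{st}$ from $e^{i\pi s}$ to $e^{i\pi t}$, independent of $\omega$, such that
\[
(\log X_{st})^k=\int_{c_{st}}\omega^k+\Pi^k(\omega^{<k})_{st},
\]
where both terms are polynomial maps from the forms with these norms to $C_2^{k\gamma}(W_k)$.
\end{lmm}

\begin{proof}
The map $U$ exists because $\omega$ is flat and $\D$ is simply connected. The radial limits exist because $\omega$ is integrable along radii. Let $c_{st}$ go radially from $e^{i\pi s}$ to the circle of radius $1-|t-s|$, follow that circle, and return radially to $e^{i\pi t}$. Since $0<k\gamma\le1$,
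\[
\int_{c_{st}}|\omega^k|\le C\|\omega^k\|\,|t-s|^{k\gamma}.
\]
Now $X_{st}$ is the finite sum of the iterated integrals of $\omega$ along $c_{st}$. An iterated integral of $\omega^{k_1},\dotsc,\omega^{k_m}$ is multilinear, has degree $k=\sum k_j$, and is bounded by $C\prod_j\|\omega^{k_j}\|\,|t-s|^{k\gamma}$. Taking the logarithm gives the result.
\end{proof}

We call $X$ the \emph{boundary value} of $\omega$. Its construction commutes with morphisms of graded Lie algebras.

\section{Construction of rough paths}\label{sec:constr}

Set $E\coloneqq\bigoplus_{k\le N'}C_0^{k\gamma}(W_k)$. If $\gamma$ is not critical we set $Q\coloneqq E$. If $\gamma=1/N$ we set
\[
Q\coloneqq\Big\{(h,R)\in E\times C_2^1(W_N):\ \delta R_{sut}=\tfrac12[\delta h_{su},\delta h_{ut}]^N\Big\}.
\]

\begin{thm}[Normal form]\label{thm:nf}
There are polynomial maps
\[
\Gamma^k\colon\bigoplus_{j<k}C_0^{j\gamma}(W_j)\to C_2^{k\gamma}(W_k),\qquad k=1,\dotsc,N,
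\]
with $\Gamma^1=0$ and $\Gamma^k(0)=0$, which commute with morphisms of graded Lie algebras and have the following property. The formulas
\begin{equation}\label{eq:nf}
L^k=\delta h^k+\Gamma^k(h^{<k})\quad\text{if }k\gamma<1,\qquad\quad L^N=R+\Gamma^N(h)\quad\text{if }N\gamma=1,
\end{equation}
define a bijection $\Phi\colon Q\to\RP^\gamma(\g)$, and $\Phi$ and $\Phi^{-1}$ are Lipschitz on bounded sets. For $k\le N'$, the first $k$ formulas define such a bijection from $\bigoplus_{j\le k}C_0^{j\gamma}(W_j)$ onto $\RP^\gamma(\g_{\le k})$.
\end{thm}

\begin{proof}
\textbf{Step 1: the levels $k\le N'$.} Given $h\in E$, put $a^k=d\hat h^k$ and define recursively
\begin{equation}\label{eq:omega}
\omega^k=a^k+{*}d\varphi^k,\qquad d{*}d\varphi^k=-\frac12\sum_{i+j=k}[\omega^i\wedge\omega^j],\qquad\varphi^k|_{\partial\D}=0.
\end{equation}
In particular $\varphi^1=0$. If $|\omega^j|\lesssim\varrho^{j\gamma-1}$ for $j<k$, the right-hand side of the equation for $\varphi^k$ is $O(\varrho^{k\gamma-2})$. Since $k\gamma<1$, Lemma \ref{l:poisson} applies and gives
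\begin{equation}\label{eq:bounds}
|\varphi^k|\lesssim\varrho^{k\gamma},\qquad|a^k|+|\omega^k|\lesssim\varrho^{k\gamma-1}.
\end{equation}
In the corresponding weighted norms, $\varphi^k$ and $d\varphi^k$ are polynomial functions of $h^{<k}$.

By construction $\omega=\sum_{k\le N'}\omega^k$ is flat as a $\g_{\le N'}$-valued form. Let $L$ be the logarithm of its boundary value. Since $\int_{c_{st}}a^k=\delta h^k_{st}$, Lemma \ref{l:hol} shows that $L^k=\delta h^k+\Gamma^k(h^{<k})$ with $\Gamma^k$ polynomial.

Conversely, let $\tilde L$ be the logarithm of an element of $\RP^\gamma(\g_{\le k})$. Suppose that $h^{<k}$ has been found so that \eqref{eq:nf} yields $\tilde L^{<k}$. By \eqref{eq:chen}, $\tilde L^k$ and $\Gamma^k(h^{<k})$ have the same image under $\delta$. Their difference is therefore $\delta h^k$ for a unique $h^k\in C_0^{k\gamma}(W_k)$. This recursion inverts \eqref{eq:nf}, and it is Lipschitz on bounded sets.

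\textbf{Step 2: the critical level.} Let $\gamma=1/N$, and consider the $W_N$-valued $2$-forms
\[
\Omega=\frac12\sum_{i+j=N}[\omega^i\wedge\omega^j],\qquad\Omega_0=\frac12\sum_{i+j=N}[a^i\wedge a^j].
\]
By symmetry of the product,
\[
\Omega-\Omega_0=\frac12\sum_{i+j=N}[(\omega^i+a^i)\wedge(\omega^j-a^j)]=\frac12\sum_{i+j=N}[(\omega^i+a^i)\wedge{*}d\varphi^j].
\]
The forms $*a^i$ are closed because $\hat h^i$ is harmonic, and so are the forms $*\omega^i=*a^i-d\varphi^i$. For a scalar $1$-form $\beta$ with $d{*}\beta=0$ and a scalar function $\varphi$ we have
\[
\beta\wedge{*}d\varphi=d\varphi\wedge{*}\beta=d(\varphi\,{*}\beta).
\]
Therefore
\begin{equation}\label{eq:eta}
\Omega-\Omega_0=d\eta,\qquad\eta\coloneqq\frac12\sum_{i+j=N}[{*}(\omega^i+a^i),\varphi^j].
\end{equation}
The key point is that $\eta$ is \emph{bounded}. Indeed, by \eqref{eq:bounds} each term is $O(\varrho^{i\gamma-1}\varrho^{j\gamma})=O(1)$. Moreover $\eta$ is a polynomial function of $h$ for the supremum norm.

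Let $\g_0$ be the graded vector space $\g$ with the bracket $[\cdot,\cdot]^N$. This is a Lie algebra of step at most two. Let $\tilde\g$ be the quotient of $\g\oplus\g_0$ by the central subspace $\{(r,r):r\in W_N\}$. We write its elements as triples $(v,w,r)$, where $v$ and $w$ have degrees less than $N$ and $r$ is the difference of the two components of degree $N$. The bracket is
\[
[(v,w,r),(v',w',r')]=\big([v,v']^{<N},\ 0,\ [v,v']^N-[w,w']^N\big).
\]
By \eqref{eq:omega} and \eqref{eq:eta}, the $\tilde\g$-valued form $(\omega,a,-\eta)$ is flat, and Lemma \ref{l:hol} applies to it. The logarithm of its boundary value is $(L^{<N},\delta h,\Gamma^N(h))$, where the last entry defines a polynomial map $\Gamma^N\colon E\to C_2^1(W_N)$. Equation \eqref{eq:chen} in $\tilde\g$ reads
\[
\delta\Gamma^N(h)_{sut}=c^N\big(L^{<N}_{su},L^{<N}_{ut}\big)-\tfrac12[\delta h_{su},\delta h_{ut}]^N.
\]
Hence $L^N=R+\Gamma^N(h)$ satisfies \eqref{eq:chen} if and only if $(h,R)\in Q$. Together with Step 1, this shows that $\Phi$ is a bijection with the stated regularity.

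Finally, every operation used above commutes with graded morphisms, and hence so do the maps $\Gamma^k$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The extension problem}
For an interval $I=[s,t]$ we write $x_I=x_t-x_s$ and $R_I=R_{st}$. If $(h,R)\in Q$ and $I$ is divided into consecutive intervals $I_1,\dotsc,I_m$, then by induction on $m$
\begin{equation}\label{eq:partition}
R_I=\sum_jR_{I_j}+\frac12\sum_{j<j'}[h_{I_j},h_{I_{j'}}]^N.
\end{equation}
For real functions $x,y$, let
\[
\Ar_m(x,y)=\frac12\sum_{j<j'}\big(x_{I_j}y_{I_{j'}}-y_{I_j}x_{I_{j'}}\big),
\]
where the $I_j$ are the dyadic subintervals of $[0,1]$ of length $2^{-m}$. The following facts are classical, cf.\ \cite{Young,Yang}.

\begin{lmm}\label{l:young}
Let $0<\alpha<1$, $x\in C_0^\alpha(\R)$ and $y\in C_0^{1-\alpha}(\R)$.
\begin{enumerate}
\item We have $|\Ar_m(x,y)|\le m\|x\|\|y\|$.
\item If some $S\in C_2^1(\R)$ satisfies $\delta S_{sut}=\frac12(\delta x_{su}\delta y_{ut}-\delta y_{su}\delta x_{ut})$, then the sequence $\Ar_m(x,y)$ is bounded.
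\item We have $\Ar_m(x,y)\ge2(m-1)$ for the Weierstrass functions
\[
x_t=\sum_{j\ge0}2^{-j\alpha}\big(\cos(2\pi2^jt)-1\big),\qquad y_t=\sum_{j\ge0}2^{-j(1-\alpha)}\sin(2\pi2^jt).
\]
\end{enumerate}
\end{lmm}

\begin{proof}
The difference $\Ar_{m+1}-\Ar_m$ is the sum of the signed areas of $2^m$ triangles, each at most $2^{-m}\|x\|\|y\|$ in absolute value. This gives (1). As in \eqref{eq:partition} we have $\Ar_m=S_{01}-\sum_jS_{I_j}$, which gives (2).

In (3), the functions have the required H\"older regularity, and the terms with $j\ge m$ vanish at the points $t_l=l2^{-m}$. We have $\Ar_m=\frac12\sum_l(x_{t_l}y_{t_{l+1}}-y_{t_l}x_{t_{l+1}})$. Distinct frequencies $2^j<2^m$ are orthogonal on the grid, so
\[
\Ar_m=\frac12\sum_{k=1}^m2^k\sin(2\pi2^{-k})\ge2(m-1).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:ext}
Let $\gamma=1/N$ and $1\le k<N$. Every element of $\RP^\gamma(\g_{\le k})$ is the truncation of an element of $\RP^\gamma(\g)$ if and only if
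\begin{equation}\label{eq:crit}
[W_j,W_{N-j}]=0\qquad\text{whenever }N-k\le j\le k.
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{thm:nf}, the question is whether arbitrary $h^1,\dotsc,h^k$ can be completed to a point of $Q$. Under \eqref{eq:crit} we may take $h^j=0$ for $j>k$ and $R=0$.

Suppose now that $N-k\le j\le k$ and that $[f,f']\ne0$ for some $f\in W_j$ and $f'\in W_{N-j}$. Take $h^{\le k}=xf+yf'$, with $x,y$ as in Lemma \ref{l:young}(3) for $\alpha=j/N$. In any completion, a component $h^i$ with $i>k$ is paired with $h^{N-i}$, which vanishes since $N-i<N-k$. Thus
\[
\delta R_{sut}=\tfrac12(\delta x_{su}\delta y_{ut}-\delta y_{su}\delta x_{ut})[f,f'],
\]
which contradicts points (2) and (3) of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LV}]
For (1), take $h^1=x-x_0$ and let all other coordinates be zero. This is a point of $Q$ unless $\gamma=1/2$, and its image under $\Phi$ is a lift of $x$. For (2), condition \eqref{eq:crit} is empty if $2k<N$. If $2k\ge N$ it fails at $j=k$, by Example \ref{x:B}.
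\end{proof}

\subsection{Coordinates indexed by trees}
In the branched case, for a point $z\in Q$ and $\sigma\in\T_N$, set $z^\sigma=\delta h_\sigma$ if $\gamma|\sigma|<1$, and $z^\sigma=R_\sigma$ if $\gamma|\sigma|=1$.

\begin{lmm}\label{l:tri}
Let $X=\Phi(z)$, $\tilde X=\Phi(\tilde z)$ and $\tau\in\T_N$. Then $X$ and $\tilde X$ agree on all trees not containing $\tau$ if and only if $z^\sigma=\tilde z^\sigma$ for all $\sigma\in\T_N$ not containing $\tau$. In that case $\langle\tilde X-X,\tau\rangle=\tilde z^\tau-z^\tau$.
\end{lmm}

\begin{proof}
Fix $\sigma\in\T_N$. By \eqref{eq:cut}, the elements of $\g$ which vanish on all subtrees of $\sigma$ form a graded ideal. The maps $\Gamma^k$ commute with the corresponding quotient map. Hence $L_\sigma-z^\sigma$ depends only on the coordinates $z^{\sigma'}$ with $\sigma'$ a proper subtree of $\sigma$, and the same is then true of $\langle X,\sigma\rangle-z^\sigma$. The trees not containing $\tau$ are closed under taking subtrees, and they include the proper subtrees of $\tau$. The lemma follows by induction on $|\sigma|$.
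\end{proof}

\section{A retraction onto the quadric}\label{sec:retr}

In this section $\gamma=1/N$, and we assume that $V\coloneqq\sum_k[W_k,W_{N-k}]$ has dimension $q\ge1$. We fix a basis $e_l=[f_l,f'_l]$ of $V$, where $1\le l\le q$, $f_l\in W_{k_l}$ and $f_l'\in W_{N-k_l}$. We set
\[
b\coloneqq3+q(2q+1),\qquad\theta\coloneqq b^{-1/N}.
\]

\subsection{Discretisation}
Let $\I$ be the set of $b$-adic subintervals of $[0,1]$, identified with the finite words in $b$ letters. The children of $I$ are $I1,\dotsc,Ib$, from left to right. On $Z\coloneqq\ell^\infty(\I;W_N)$ we define
\[
(\E r)_I=\frac1b\sum_jr_{Ij},\qquad\partial=\id-\E.
\]
For $h\in E$ we define
\[
P(h)_I=\frac1{2|I|}\sum_{j<j'}[h_{Ij},h_{Ij'}]^N\in V,\qquad|h|_I=\max_{j,k}\frac{|h^k_{Ij}|}{|I|^{k/N}}.
\]
The bilinear map $P(h,g)=P(h+g)-P(h)-P(g)$ satisfies $|P(h,g)_I|\le C|h|_I|g|_I$. We introduce the Banach space
\[
\B\coloneqq\{(h,r)\in E\times Z:\ \partial r\text{ takes values in }V\}.
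\]
The \emph{defect} of $z=(h,r)\in\B$ is $D(z)\coloneqq P(h)-\partial r$, and we set $M\coloneqq\{z\in\B:D(z)=0\}$.

An interval $[s,t]$ with $b$-adic endpoints can be divided into intervals $I_j\in\I$, with at most $2b$ of each length. Then
\begin{equation}\label{eq:chain}
\sum_j|I_j|^{k/N}\le C|t-s|^{k/N},\qquad k=1,\dotsc,N.
\end{equation}
In particular $\|h\|\le C\sup_I|h|_I$ for continuous $h$ with $h_0=0$.

\begin{lmm}\label{l:disc}
The map $(h,R)\mapsto(h,r)$, with $r_I=R_I/|I|$, is a bijection from $Q$ onto $M$. It is Lipschitz on bounded sets, and so is its inverse.
\end{lmm}

\begin{proof}
The map takes values in $M$ by \eqref{eq:partition}. Conversely, let $(h,r)\in M$. For $b$-adic $s<t$, define $R_{st}$ by the right-hand side of \eqref{eq:partition}, using any division of $[s,t]$ into intervals $I_j\in\I$ and the values $R_{I_j}=|I_j|r_{I_j}$. Since $\partial r=P(h)$, the result does not change when an interval is replaced by its children, so it is independent of the division. Setting $R_{ts}=-R_{st}$, we obtain the equation defining $Q$ for all $b$-adic times.

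By \eqref{eq:chain} we have $|R_{st}|\le C(\|r\|+\|h\|^2)|t-s|$. For two points of $M$ we get in the same way
\[
|R_{st}-\tilde R_{st}|\le C\big(\|r-\tilde r\|+(\|h\|+\|\tilde h\|)\|h-\tilde h\|\big)|t-s|.
\]
The equation and the first bound make $R$ uniformly continuous, so it has a unique extension to $[0,1]^2$ such that $(h,R)\in Q$.
\end{proof}

\begin{rmk}
This gives a criterion for extending an individual truncated rough path. An element $h\in E$ can be completed to a point of $Q$ if and only if the sums $S_m=\sum_{j<m}\E^jP(h)$ are bounded in $Z$. Indeed, if $\partial r=P(h)$ then $S_m=r-\E^mr$. Conversely $S_{m+1}=P(h)+\E S_m$, so a pointwise Banach limit $r$ of $(S_m)$ solves $\partial r=P(h)$. Here $|I|(S_m)_I$ is the area of the polygon which interpolates $h$ at $b^m+1$ equally spaced points of $I$.
\end{rmk}

\subsection{Adding small loops}
We give the $b$ letters the names $\mathtt s,\mathtt x,\mathtt y$ and $\mathtt e_{l,p}$, where $1\le l\le q$ and $1\le p\le2q+1$. An interval is \emph{marked} if it has the form
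\begin{equation}\label{eq:marked}
K=J\,\mathtt s\,\mathtt x^n\,\mathtt y^i\,\mathtt e_{l,p},\qquad J\in\I,\quad n\ge1,\quad i\ge0.
\end{equation}
The word $K$ determines $J,n,i,l,p$, and we use these symbols for the data of the marked interval under discussion. We call $J$ the \emph{anchor} of $K$. We have $|K|=w_{n,i}|J|$, where $w_{n,i}\coloneqq b^{-n-i-2}$. Since marked words end with a letter $\mathtt e$, \emph{no marked interval lies strictly between $K$ and its anchor}.

Let $\phi$ and $\phi'$ be the continuous functions which vanish outside $[0,1]$, are affine on each child of $[0,1]$, and have increments $(1,0,-1,0,0,\dotsc)$ and $(0,1,0,-1,0,\dotsc)$ on these children. The curve $(\phi,\phi')$ goes once around the unit square. For a marked interval $K=[t_K,t_K+|K|]$ we set
\[
\phi_K(t)=|K|^{k_l/N}\,\phi\Big(\frac{t-t_K}{|K|}\Big)f_l,\qquad\phi'_K(t)=|K|^{1-k_l/N}\,\phi'\Big(\frac{t-t_K}{|K|}\Big)f'_l.
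\]
If $I\not\subset K$ then $|\phi_K|_I=|\phi'_K|_I=0$. If $I\subset K$ lies $m\geq0$ generations below $K$, then
\begin{equation}\label{eq:decay}
|\phi_K|_I+|\phi'_K|_I\le C\theta^m.
\end{equation}
Consequently the linear maps from $E$ to $V$ given by
\[
A_K(g)=\sum_{I\subset K}\frac{|I|}{|K|}P(g,\phi_K)_I,\qquad A'_K(g)=\sum_{I\subset K}\frac{|I|}{|K|}P(g,\phi'_K)_I
\]
satisfy
\begin{equation}\label{eq:A}
|A_K(g)|+|A'_K(g)|\le C\sup_{I\subset K}|g|_I.
\end{equation}

Let $\alpha$ and $\beta$ be bounded real families indexed by the marked intervals, and let $\mathsf a=\|\alpha\|_\infty+\|\beta\|_\infty$. We set
\[
\xi^K=\alpha_K\phi_K+\beta_K\phi'_K,\qquad\xi=\sum_K\xi^K,\qquad\xi^{>K}=\sum_{K'\supsetneq K}\xi^{K'}.
\]
The series converges uniformly, and \eqref{eq:decay} gives $\xi\in E$ with $\|\xi\|\le C\mathsf a$. A marked interval $K'\supsetneq K$ contains the anchor of $K$, so it lies more than $i$ generations above $K$. Hence
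\begin{equation}\label{eq:far}
\sup_{I\subset K}|\xi^{>K}|_I\le C\theta^i\mathsf a.
\end{equation}
We define
\begin{equation}\label{eq:T}
\begin{aligned}
T_K&=\alpha_KA_K(h+\xi^{>K})+\beta_KA'_K(h+\xi^{>K})+\alpha_K\beta_Ke_l,\\
\bar T_J&=\sum_{K\text{ with anchor }J}\frac{|K|}{|J|}T_K,
\end{aligned}
\end{equation}
and $T_K=0$ if $K$ is not marked. The next lemma says that, modulo the image of $\partial$, the effect of each loop can be moved to its anchor.

\begin{lmm}\label{l:transport}
We have $P(h+\xi)=P(h)+\bar T+\partial\varsigma$, where $\bar T,\varsigma\in Z$ depend continuously on $(h,\alpha,\beta)$ and $\|\varsigma\|\le C(\|h\|+\mathsf a)\mathsf a$.
\end{lmm}

\begin{proof}
For $m\ge0$ and $I\in\I$, let $K$ be the ancestor of $I$ lying $m$ generations above it, and set
\[
F^m_I=P(h+\xi^{>K},\xi^K)_I+P(\xi^K)_I.
\]
We put $F_I^m=0$ if this ancestor does not exist or is not marked. Only the terms $\xi^K$ with $K\supset I$ affect $P(h+\xi)_I$. Adding them one at a time, starting with the largest $K$, gives $P(h+\xi)-P(h)=\sum_mF^m$. By \eqref{eq:decay}, $F^m$ is a sum of bilinear functions of $(h,\alpha,\beta)$, and $\|F^m\|\le C\theta^m(\|h\|+\mathsf a)\mathsf a$.

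We have $P(\xi^K)_K=\alpha_K\beta_Ke_l$, because the unit square has area one. Also $P(\xi^K)_I=0$ for $I\subsetneq K$, because $\xi^K$ is affine on $I$. Therefore $\sum_m\E^mF^m=T$, and
\[
\sum_mF^m=T+\partial\varsigma',\qquad\varsigma'\coloneqq\sum_m\sum_{j<m}\E^jF^m.
\]
These series converge uniformly on bounded sets of $(h,\alpha,\beta)$, since $\sum_mm\theta^m<\infty$.

Next let $\varsigma''_I=\sum_K\frac{|K|}{|I|}T_K$, where the sum is over the marked $K\subset I$ whose anchor strictly contains $I$. No two of these intervals are nested, since the larger would lie strictly between the smaller and its anchor. So $\|\varsigma''\|\le\|T\|$, and for the same reason $\|\bar T\|\le\|T\|$. The quantity $(\E\varsigma'')_I$ is the same sum taken over the marked $K\subsetneq I$ whose anchor contains $I$ or equals it. Hence $\E\varsigma''=\varsigma''-T+\bar T$, that is, $T=\bar T+\partial\varsigma''$. We take $\varsigma=\varsigma'+\varsigma''$.
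\end{proof}

We shall use the last term of $T_K$ to cancel the defect, and we have to make the first two terms small. Given $g\in E$ and $J,n,i,l$, consider the $2q+1$ intervals \eqref{eq:marked} obtained by varying $p$. Since $\dim V=q$, we can choose real numbers $\nu_K(g)$ such that
\begin{equation}\label{eq:nu}
\sum_p\nu_K(g)^2=1,\qquad\sum_p\nu_K(g)A_K(g)=\sum_p\nu_K(g)A'_K(g)=0.
\end{equation}
We fix such a choice once and for all. No continuity in $g$ is required.

\begin{lmm}\label{l:correct}
There is $\eps_0\in\,]0,1]$ with the following property. Let $z=(h,r)\in\B$ and $0<\eps\le\eps_0$. Let $\psi_{n,i}\in[0,1]$ and $h^{(n)}\in E$, for $n\ge1$ and $i\ge0$, and set $\Lambda=\sum w_{n,i}\psi_{n,i}^2$. Suppose that
\begin{itemize}
\item[(a)] if $\psi_{n,i}>0$, then $\theta^i\le\eps^2$ and $\|h-h^{(n)}\|\le\eps^2$;
\item[(b)] $0<\sum w_{n,i}\psi_{n,i}\le8b\Lambda$;
\item[(c)] $\|D(z)\|\le\eps^2\Lambda$.
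\end{itemize}
Then there is $z'\in M$ with $\|z'-z\|\le C(1+\|h\|)\eps$. Moreover, if we set $\zeta_K=\psi_{n,i}\,\nu_K(h^{(n)})$, then $z'$ is a continuous function of $(z,\eps,\zeta)\in\B\times\R\times\ell^\infty$ on the set of triples arising in this way.
\end{lmm}

\begin{proof}
Let $v$ belong to the closed unit ball of $\ell^\infty(\I;V)$, and write $v_J=\sum_lv_J^le_l$. We apply Lemma \ref{l:transport} with
\[
\alpha_K=\eps\zeta_K,\qquad\beta_K=v^l_J\zeta_K.
\]
By \eqref{eq:T} and \eqref{eq:nu} we have $\bar T=\eps\Lambda v+\mathcal E(v)$, where
\[
\mathcal E(v)_J=\sum_{n,i}w_{n,i}\psi_{n,i}\sum_{l,p}\nu_K(h^{(n)})\,\big(\eps A_K+v^l_JA'_K\big)\big(h-h^{(n)}+\xi^{>K}\big).
\]
Consider a term with $\psi_{n,i}>0$. By (a), \eqref{eq:A} and \eqref{eq:far}, the values of $A_K$ and $A'_K$ at $h-h^{(n)}+\xi^{>K}$ are bounded by $C\eps^2$. Since $\xi^{>K}$ is linear in $(\alpha,\beta)$, the same estimates show that these values are $C\eps^2$-Lipschitz in $v$. By (b), both the norm and the Lipschitz constant of $\mathcal E$ on the unit ball are at most $C\eps^2\Lambda$.

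It follows from (c) that the map
\[
v\longmapsto v-\frac{\bar T+D(z)}{\eps\Lambda}=-\frac{\mathcal E(v)+D(z)}{\eps\Lambda}
\]
has norm and Lipschitz constant at most $C\eps$. We choose $\eps_0$ so that $C\eps_0\le1/2$. The map then has a unique fixed point $v$, and $\|v\|\le C\eps$. For this $v$ we have $\mathsf a\le C\eps$ and $\bar T=-D(z)$. By Lemma \ref{l:transport}, $P(h+\xi)=\partial(r+\varsigma)$. So $z'=(h+\xi,r+\varsigma)$ belongs to $M$ and satisfies the stated bound.

Finally, $\Lambda$ is a continuous function of $\zeta$, because $\psi_{n,i}^2=\sum_p\zeta_K^2$. The first expression for the contraction thus depends continuously on $(z,\eps,\zeta)$ for each $v$. The contraction constant is at most $1/2$, so the fixed point depends continuously on $(z,\eps,\zeta)$, and so does $z'$.
\end{proof}

\subsection{Choosing the loops continuously}
The numbers $\nu_K$ can only be chosen locally, so different families of loops must be switched on and off as $z$ moves. Condition (b) asks that a fixed proportion of the loops in use be close to full size. We achieve this by switching on each family starting from its loops of small weight $w_{n,i}$.

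\begin{thm}\label{thm:retract}
The set $M$ is a retract of the Banach space $\B$.
\end{thm}

\begin{proof}
\textbf{Step 1: a partition of unity.} The metric space $S=\B\times\,]0,\eps_0]$ is covered by the open sets $\{(h,r,\eps):\|h-g\|<\eps^2\}$, $g\in E$. Let $(u_g)_{g\in E}$ be a locally finite partition of unity subordinate to this cover. We make it countable by a standard device due to Milnor, see \cite{Hus}. For a finite non-empty set $F\subset E$ and for $n\geq1$, let
\[
u_F=\Big(\min_{g\in F}u_g-\max_{g\notin F}u_g\Big)_+,\qquad t_n=\sum_{\#F=n}u_F.
\]
For fixed $n$, the open sets $\{u_F>0\}$ with $\#F=n$ are pairwise disjoint. So the $t_n$ are continuous functions with values in $[0,1]$. Locally only finitely many of them are non-zero, and they have no common zero. We pick an element $g_F$ in each $F$, and set $h^{(n)}=g_F$ on $\{u_F>0\}$ when $\#F=n$, and $h^{(n)}=0$ on $\{t_n=0\}$. On the open set $\{t_n>0\}$, the function $h^{(n)}$ is locally constant and satisfies $\|h-h^{(n)}\|<\eps^2$.

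\textbf{Step 2: the amplitudes.} Let $\chi(x)=\min(1,(x-1)_+)$ and $\kappa_n=2^{-n}/(8b)$. On $S$ we define the continuous functions
\[
s_n=w_{n,0}\,\eps^{2N}t_n,\qquad s=\sum_ns_n>0,\qquad\psi_{n,i}=\chi\Big(\frac{s_n}{w_{n,i}}\Big)\,\chi\Big(\frac{w_{n,i}}{\kappa_ns}\Big).
\]
If $\psi_{n,i}>0$, then $\kappa_ns<w_{n,i}<s_n$. This has three consequences. First, $t_n>0$ and $b^{-i}<\eps^{2N}$, which gives (a). Second, locally only finitely many $\psi_{n,i}$ are non-zero. Third, $\sum_iw_{n,i}\psi_{n,i}\le2s_n$.

Suppose that $s_n\ge4b\kappa_ns$. Since $s_n\le w_{n,0}$, there is an $i$ with $s_n/(2b)<w_{n,i}\le s_n/2$, and for this $i$ we have $\psi_{n,i}=1$. The remaining indices $n$ contribute at most $4bs\sum_n\kappa_n=s/2$ to the sum $s$. Therefore
\[
\Lambda\ge\frac s{4b},\qquad\sum w_{n,i}\psi_{n,i}\le2s\le8b\Lambda,
\]
which gives (b).

The map $\zeta\colon S\to\ell^\infty$ is continuous. Indeed, locally only finitely many pairs $(n,i)$ contribute. For each of them, the family $(\nu_K(h^{(n)}))_K$ is bounded by $1$ and is locally constant on $\{t_n>0\}$, while the continuous function $\psi_{n,i}$ vanishes outside this set. Lemma \ref{l:correct} thus gives a continuous map $(z,\eps)\mapsto z'(z,\eps)\in M$, defined wherever $\|D(z)\|\le\eps^2\Lambda(z,\eps)$.

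\textbf{Step 3: the choice of $\eps$.} The function
\[
\Xi(z,\eps)=\eps\min_{\eps\le\eps'\le\eps_0}(\eps')^2\Lambda(z,\eps')
\]
is continuous and positive, and $\Xi(z,\eps)\le\eps^2\Lambda(z,\eps)$. It is strictly increasing in $\eps$ and tends to $0$ with $\eps$. The set $\mathcal O=\{z:\|D(z)\|<\Xi(z,\eps_0)\}$ is an open neighbourhood of $M$. For $z\in\mathcal O\setminus M$, let $\eps(z)$ be the unique solution of $\Xi(z,\eps)=\|D(z)\|$, and let $\eps(z)=0$ on $M$. For $0<c<\eps_0$, the sets $\{\eps(z)<c\}$ and $\{\eps(z)>c\}$ are given by strict inequalities between $\|D(z)\|$ and $\Xi(z,c)$. Hence $\eps(\cdot)$ is continuous on $\mathcal O$.

Define $\mathcal R(z)=z'(z,\eps(z))$ on $\mathcal O\setminus M$, and $\mathcal R(z)=z$ on $M$. Since $\|\mathcal R(z)-z\|\le C(1+\|h\|)\eps(z)$, this map is also continuous at the points of $M$. It is thus a retraction of $\mathcal O$ onto $M$.

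\textbf{Step 4: dilations.} The maps $\Delta_\lambda(h,r)=(\lambda h,\lambda^2r)$, $\lambda>0$, preserve $\B$ and $M$. Let $\lambda(z)=c/(1+\|z\|)$, with $c>0$ so small that $\Delta_{\lambda(z)}z\in\mathcal O$ for all $z\in\B$. Then $z\mapsto\Delta_{1/\lambda(z)}\mathcal R(\Delta_{\lambda(z)}z)$ retracts $\B$ onto $M$.
\end{proof}

\section{An action on branched rough paths}\label{sec:action}

\subsection{Construction of the action}
A retract of a Banach space is an absolute retract for metrisable spaces \cite{Dug}. We use the following results.

\begin{thm}[Toru\'nczyk \cite{Tor74,Tor81}]\label{thm:tor}
Two infinite-dimensional Banach spaces with the same density character are homeomorphic. If $F$ is an infinite-dimensional Banach space and $Y$ is a completely metrisable absolute retract whose density character is at most that of $F$, then $Y\times F$ is homeomorphic to $F$.
\end{thm}

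The next statement holds for every graded Lie algebra, so it also covers weakly geometric rough paths.

\begin{thm}\label{thm:homeo}
Let $\gamma=1/N$. There is a homeomorphism $\Theta\colon E\times C_0^1(W_N)\to Q$ such that $\Theta(g,g^N)=\Theta(g,0)+(0,\delta g^N)$.
\end{thm}

\begin{proof}
If $V=0$ we take $\Theta(g,g^N)=(g,\delta g^N)$. Otherwise we identify $Q$ with $M$ by Lemma \ref{l:disc}. Applied with $h=0$, that lemma identifies $\{\delta g^N:g^N\in C_0^1(W_N)\}$ with $\ker\partial$.

For $r\in Z$, let $(\Pi r)_I$ be a fixed Banach limit of the sequence $((\E^mr)_I)_m$. Then $\Pi$ is a bounded linear projection of $Z$ onto $\ker\partial$. Let $Y=\{(h,r)\in M:\Pi r=0\}$. Addition is a homeomorphism from $Y\times\ker\partial$ onto $M$, so it is enough to prove that $Y$ is homeomorphic to $E$. Note that a point of $Y$ is determined by its component $h$.

We first split off a copy of $\ell^\infty$. The marked intervals $K_n=\mathtt s\,\mathtt x^n\,\mathtt e_{1,1}$, $n\ge1$, have disjoint interiors and have anchor $[0,1]$. For $\alpha\in\ell^\infty$ let $\xi(\alpha)=\sum_n\alpha_n\phi_{K_n}$. Choose a linear form $\ell$ on $W_{k_1}$ with $\ell(f_1)=1$, and define
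\[
\lambda(h)_n=|K_n|^{-k_1/N}\,\ell\big(h^{k_1}_{K_n1}\big).
\]
Then $\lambda\colon E\to\ell^\infty$ is a bounded linear map, and $\lambda(\xi(\alpha))=\alpha$.

Apply Lemma \ref{l:transport} to $\xi(\alpha)$. Here $\bar T$ vanishes except at $J=[0,1]$, so $\bar T=\partial\bar T$. Therefore
\[
S_\alpha(h,r)\coloneqq\big(h+\xi(\alpha),\ r+(\id-\Pi)(\varsigma+\bar T)\big)
\]
maps $Y$ to $Y$, and it is jointly continuous in $\alpha$ and $(h,r)$. Since points of $Y$ are determined by $h$, it is an action of $\ell^\infty$. Let $Y'=\{(h,r)\in Y:\lambda(h)=0\}$. The map $(y,\alpha)\mapsto S_\alpha y$ is a homeomorphism from $Y'\times\ell^\infty$ onto $Y$, with inverse $y\mapsto(S_{-\lambda(h)}y,\lambda(h))$.

Thus $Y'$ is a retract of $Y$, which is a retract of $M$, which is a retract of $\B$ by Theorem \ref{thm:retract}. So $Y'$ is an absolute retract, and it is complete since it is closed in $\B$. The spaces $\B$ and $E$ have the cardinality of the continuum, which is the density character of $\ell^\infty$. Moreover $E$ contains an isomorphic copy of $\ell^\infty$. Theorem \ref{thm:tor} now gives $Y\cong Y'\times\ell^\infty\cong\ell^\infty\cong E$.
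\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\gamma$ is not critical, let $\Theta$ be the identity map of $\C^\gamma=Q$. Otherwise $\C^\gamma=E\times C_0^1(W_N)$, and we take $\Theta$ from Theorem \ref{thm:homeo}. In both cases $\Psi=\Phi\circ\Theta$ is a homeomorphism from $\C^\gamma$ onto $\BR^\gamma$, and
\[
gX\coloneqq\Psi\big(g+\Psi^{-1}(X)\big)
\]
is a continuous action which satisfies (1).

Suppose that $g^\tau$ is the only non-zero component of $g$. If $|\tau|=N$, the action adds $\delta g^\tau$ to the coordinate $z^\tau$ and leaves the other coordinates unchanged. The same is true for every $\tau$ if $\gamma$ is not critical. It is also true for every $\tau$ if $(d,\gamma)=(1,1/2)$, because then $V=[W_1,W_1]=0$. In all these cases $(P_\tau)$ follows from Lemma \ref{l:tri}.
\end{proof}

\subsection{Optimality}
We now prove the three points of Theorem \ref{thm:sharp}. Given trees $\mu,\tau$ with $|\mu|+|\tau|=N$, let $x,y$ be the functions of Lemma \ref{l:young}(3) with $\alpha=|\mu|/N$. The pairs $(x\mu^*,0)$ and $(y\tau^*,0)$ belong to $Q$.

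\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Take $\mu,\tau,\sigma$ as in Example \ref{x:A} or Example \ref{x:B}. In both cases $\mu$ does not contain $\tau$. Let $X=\Phi(x\mu^*,0)$, and let $g^\tau=y$ be the only non-zero component of $g$. Suppose that $gX=\Phi(h,R)$ satisfies the conclusion of $(P_\tau)$. By Lemma \ref{l:tri} we have $h_\mu=x$ and $h_\tau=y$, and $h$ vanishes on all other trees which do not contain $\tau$. We claim that, for some $c>0$,
\[
\delta(R_\sigma)_{sut}=\tfrac c2\,(\delta x_{su}\delta y_{ut}-\delta y_{su}\delta x_{ut}).
\]
This contradicts Lemma \ref{l:young}.

In Example \ref{x:A} the claim is immediate. In Example \ref{x:B}, suppose that an edge splits $\sigma$ into two trees on which $h$ does not vanish. The trees $\sigma$ and $\tau$ have the same positive number of nodes labelled $i$. So the two pieces cannot both contain $\tau$, and they cannot both equal $\mu$. One piece is therefore $\mu$, and the other is $\tau$ by a count of the nodes. The claim follows from \eqref{eq:cut}, with $c=[\mu^*,\tau^*]_\sigma$.
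\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Take $\mu,\tau,\sigma$ as in Example \ref{x:A}, and let $X=\Phi(y\tau^*,0)$. Let $g_\eps$ have the single non-zero component $g_\eps^\mu=\eps x$. For an action as in the statement, $g_\eps X=\Phi(h^\eps,R^\eps)$ satisfies $h^\eps_\mu=\eps x$, and $h^\eps_\tau\to y$ as $\eps\to0$. By the equation for $R^\eps_\sigma$ and Lemma \ref{l:young}(2), the sequence $\Ar_m(x,h^\eps_\tau)$ is bounded for each $\eps>0$. But points (1) and (3) of that lemma give
\[
\Ar_m(x,h_\tau^\eps)\ge2(m-1)-m\|x\|\,\|h^\eps_\tau-y\|,
\]
which is unbounded in $m$ when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
By Theorem \ref{thm:nf} and Lemma \ref{l:disc} we may work in $M$. Suppose that $\Psi$ is a uniform homeomorphism from a neighbourhood $\mathcal U$ of $0$ in $M$ onto a convex subset of a normed space. Take $\mu,\tau,\sigma$ as in Example \ref{x:A}, and let $e=[\mu^*,\tau^*]\in V$.

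Let $\mathcal X_m$ be the space of continuous real functions $f$ with $f_0=0$ which are affine on the $b$-adic intervals of generation $m$. We norm it by the largest $\gamma$-H\"older quotient between two points of the grid $b^{-m}\mathbb Z\cap[0,1]$. The H\"older norm of $f\in\mathcal X_m$ is at most three times this norm. The interpolation map $\pi_m\colon C_0^\gamma(\R)\to\mathcal X_m$ has norm at most one.

Let $\kappa>0$. For $I$ of generation $j$ set $r^m_I=\kappa(1-j/m)_+\,e$. For $f$ in the closed ball $\mathcal K_m$ of radius $\kappa$ in $\mathcal X_m$, set
\[
z_m(f)=(f\mu^*,r^m)\in\B.
\]
Then $\|z_m(f)\|\le C\kappa$. We fix $\kappa$ so small that all points of $M$ within distance $\kappa$ of these points lie in $\mathcal U$.

Since $P(f\mu^*)=0$, we have $0<\|D(z_m(f))\|\le C\kappa/m$. Given $\eps\leq\eps_0$, apply Lemma \ref{l:correct} with $h^{(1)}=f\mu^*$ and with a single non-zero amplitude $\psi_{1,i}=1$, where $\theta^i\le\eps^2$. Condition (c) holds for all large $m$, uniformly in $f$. Hence
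\[
d_m\coloneqq\sup_{f\in\mathcal K_m}\operatorname{dist}(z_m(f),M)\longrightarrow0.
\]

For large $m$, cover the compact set $z_m(\mathcal K_m)$ by finitely many open balls of radius $2d_m$ with centres $y_j\in\mathcal U$. Let $(u_j)$ be a subordinate partition of unity, and set
\[
F_m(f)=\Psi^{-1}\Big(\sum_ju_j(z_m(f))\,\Psi(y_j)\Big)\in M.
\]
This map is continuous. The centres which contribute for a given $f$ are within $4d_m$ of each other. Since $\Psi$ and $\Psi^{-1}$ are uniformly continuous, $\sup_f\|F_m(f)-z_m(f)\|\to0$.

Write $F_m(f)=(h,r)$. For large $m$, the map $f\mapsto f-\pi_m(h_\mu)$ sends $\mathcal K_m$ to itself. By Brouwer's theorem it has a fixed point, at which $h_\mu$ vanishes on the whole grid. By Example \ref{x:A}, the $\sigma$-component of $P(h)_I$ is then zero for every $I$ of generation less than $m$. So the $\sigma$-component of
\[
(r-\E^mr)_{[0,1]}=\sum_{j<m}\big(\E^jP(h)\big)_{[0,1]}
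\]
is zero. The same component for $r^m$ in place of $r$ equals $(N-1)\kappa$. This is impossible for large $m$, because $\|r-r^m\|\to0$.
\end{proof}

\section{Perspectives}

At a critical exponent, the space of rough paths has the topology of a Banach space but not its local uniform structure. The normal form of Theorem \ref{thm:nf} is explicit. The homeomorphism of Theorem \ref{thm:homeo} is not, since it relies on a partition of unity, a Banach limit and Theorem \ref{thm:tor}. It would be interesting to have a more concrete one.

The lift of Theorem \ref{thm:LV} is not local: its value on $[s,t]$ depends on the path outside this interval. Chevyrev and Ferrucci \cite{CF} have shown that this cannot be avoided for homogeneous lifts when $\gamma\le1/2$. One may still ask whether a lift at $\gamma=1/N$, $N\ge3$, can be chosen so as to depend only on the past.

Finally, similar resonances occur for models of regularity structures at exceptional homogeneities, see \cite{BH} for the parametrisation of such models. Our integration by parts uses that the disc is two-dimensional. We do not know whether the obstruction can be reduced to a quadratic one when the base space has dimension greater than one.

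\end{document}
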